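\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\EXP{{\bf E}}
\def\PROB{{\bf P}}
\def\F{{\cal F}}
\def\proof{\medskip\par\noindent{\bf Proof.}\ \ }
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of universality for a randomized predictor
of ergodic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\"orfi, Lugosi, and Morvai proved that a randomized vote among
empirical Markov predictors attains the Bayes error rate, almost surely,
on every stationary and ergodic binary process. We give a short proof
of this theorem, with the algorithm unchanged. The idea is to deduce the
upper bound on the error rate from the lower bound. Each Markov
predictor has a companion such that the mistakes of the two together can
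be counted from block frequencies alone. Since the companion cannot beat
the Bayes rate, the predictor cannot be much worse than it. Breiman's
generalized ergodic theorem, martingale convergence, and exponential
tail inequalities are not needed. The same proof covers prediction with
side information.
\end{abstract}

\section{Introduction}

Let $\{Y_n\}_{-\infty}^{\infty}$ be a stationary and ergodic process
with values in $\{0,1\}$, and write $Y_i^j=(Y_i,\ldots,Y_j)$. The bits
$Y_1,Y_2,\ldots$ are revealed one by one, and each has to be guessed
before it is seen. For randomization we are given independent uniform
$[0,1]$ variables $U_1,U_2,\ldots$, independent of the process. A
{\em strategy} $g$ consists of measurable maps
$g_i:\{0,1\}^{i-1}\times[0,1]\to\{0,1\}$, $i\ge 1$. We abbreviate its
guess $g_i(Y_1^{i-1},U_i)$ to $g_i$, and measure its performance by the
fraction of wrong guesses,
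\[
  L_1^n(g)=\frac1n\sum_{i=1}^n I_{\{g_i\ne Y_i\}} .
\]
The benchmark is the Bayes error
\[
  L^*=\EXP\min(p_0,1-p_0),
  \qquad\mbox{where}\quad p_i=\PROB\{Y_i=1\mid Y_{-\infty}^{i-1}\}.
\]
No strategy does better, not even one designed with knowledge of the
distribution of the process. We include the standard proof, because this
fact will give us both halves of the main theorem.

\begin{theorem}[Algoet \cite{Alg94}]
\label{lower}
Every strategy $g$ satisfies $\liminf_{n\to\infty}L_1^n(g)\ge L^*$
almost surely.
\end{theorem}

\proof
Let $\F_i$ be generated by $Y_{-\infty}^{i-1}$ and all the $U_j$. The
guess $g_i$ is $\F_i$-measurable, and $\PROB\{Y_i=1\mid\F_i\}=p_i$ by
independence. Hence $\PROB\{g_i\ne Y_i\mid\F_i\}$ equals $p_i$ or
$1-p_i$. By the strong law in the Appendix (Lemma~\ref{slln}), almost
surely
\[
  L_1^n(g)\ge\frac1n\sum_{i=1}^n\min(p_i,1-p_i)+o(1),
\]
and the right-hand side tends to $L^*$ by Birkhoff's ergodic theorem.
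\qed

\begin{definition}
We say that $g$ is {\em universal} when $L_1^n(g)\to L^*$ almost surely,
whichever stationary and ergodic binary process generates the data.
\end{definition}

Universal strategies exist by the work of Ornstein \cite{Orn78}, Bailey
\cite{Bai76}, and Algoet \cite{Alg94}. Gy\"orfi, Lugosi, and Morvai
\cite{GLM99} found a practical one, which applies exponential weighting
to empirical Markov predictors of all orders. Their proof quotes
Theorem~\ref{lower} and a regret bound, and its main work is the
analysis of a single Markov predictor. There they pass to conditional
error probabilities by the Hoeffding-Azuma inequality, move the
predictor to the time origin, and study its limit on four events
separately. They then return to time averages by the generalized ergodic
theorem of Maker \cite{Mak40} and Breiman \cite{Bre57}, and finish by
martingale convergence.

Later work has mostly dealt with other predictors. Gy\"orfi and Lugosi
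\cite{GyLu02} and Nobel \cite{Nob03} combine predictors under the
squared loss, and binary guesses are then obtained by thresholding.
Nobel's direct route, through a countable family of prediction schemes,
is the closest in spirit to ours. Breiman's theorem remains a main tool
for Biau, Bleakley, Gy\"orfi, and Ottucs\'ak \cite{BBGO10}, and for
D\c{e}bowski and Steifer \cite{DeSt20}, who derive predictors from
universal codes.

The specific difficulty in \cite{GLM99} comes from strings that are
followed by $0$ and by $1$ with equal probability. After such a string
the empirical majority need not settle, and it may be wrong every time.
Feder, Merhav, and Gutman \cite{FMG92} avoid this by randomizing the
Markov predictor near ties, but the Markov predictors of \cite{GLM99}
are deterministic.

Our aim is to show that Theorem~\ref{lower} itself removes the
difficulty: if a predictor were wrong too often after these strings,
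then contradicting it there would beat the Bayes error. This observation
(Lemma~\ref{pair}), which we have not found in the literature, replaces
the whole analysis described above by a count of block frequencies. The
remaining steps are known, and we prove them too. Apart from elementary
probability, we quote only Birkhoff's theorem and the approximation of
events by a generating algebra. Both are stated in the Appendix.

\section{A simple proof of universality}
\label{main}

We first recall the algorithm of \cite{GLM99}. Given $k\ge1$, call
$S_n=Y_{n-k}^{n-1}$ the {\em context} at time $n$, and put
\[
  N_n(s,y)=\left|\{k<i<n:\ S_i=s,\ Y_i=y\}\right| .
\]
The {\em expert} $h^{(k)}$ guesses the bit that has more often followed
the current context:
\begin{equation}
\label{majority}
  h_n^{(k)}=
  \begin{cases}
   0 & \mbox{if $n>k$ and $N_n(S_n,0)>N_n(S_n,1)$,}\\
   1 & \mbox{otherwise.}
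  \end{cases}
\end{equation}
Time is cut into the periods $2^m\le n<2^{m+1}$, $m=0,1,\ldots$. In
period $m$ the first $K_m=2^{m+1}$ experts take part, with weights
\[
  w_n(k)=\exp\Bigl(-\eta_m\sum_{i=2^m}^{n-1}I_{\{h_i^{(k)}\ne Y_i\}}\Bigr),
  \qquad \eta_m=\sqrt{8\cdot2^{-m}\ln K_m},
\]
and the combined guess is
\begin{equation}
\label{vote}
  g_n=
  \begin{cases}
   0 & \mbox{if }\ U_n>\sum_{k\le K_m}w_n(k)h_n^{(k)}
        \big/\sum_{k\le K_m}w_n(k),\\
   1 & \mbox{otherwise.}
  \end{cases}
\end{equation}

\begin{theorem}[Gy\"orfi, Lugosi, and Morvai {\cite[Theorem 3]{GLM99}}]
\label{univ}
Formulas {\rm(\ref{majority})} and {\rm(\ref{vote})} define a universal
strategy $g$.
\end{theorem}

We need to know that $g$ keeps up with each expert. The argument is the
usual one for exponential weights (Vovk \cite{Vov90}, Littlestone and
Warmuth \cite{LiWa94}, Freund and Schapire \cite{FrSc97}), and crude
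constants are enough.

\begin{lemma}
\label{weights}
For every $k$,
$\limsup_{n\to\infty}\bigl(L_1^n(g)-L_1^n(h^{(k)})\bigr)\le0$
almost surely.
\end{lemma}

\proof
Let $r_i$ be the fraction of the total weight at time $i$ that belongs
to experts who guess $Y_i$ wrongly. By (\ref{vote}),
$r_i=\PROB\{g_i\ne Y_i\mid Y_{-\infty}^{\infty},U_1^{i-1}\}$, so
Lemma~\ref{slln} gives $L_1^n(g)-\frac1n\sum_{i=1}^n r_i\to0$ almost
surely.

Take a time $t$ in a period $m$ in which $h^{(k)}$ takes part. Write
$\eta=\eta_m$, and let $M$ be the number of mistakes of $h^{(k)}$ at
times $2^m,\ldots,t$. The total weight starts the period at $K_m$, and
penalizing the mistakes made at time $i$ multiplies it by
\[
  1-r_i+r_ie^{-\eta}\le 1-\eta r_i+\eta^2/2\le e^{-\eta r_i+\eta^2/2}.
\]
After the penalties of time $t$ it is still at least $e^{-\eta M}$, the
weight of $h^{(k)}$. Taking logarithms,
\[
  \sum_{i=2^m}^{t}r_i-M\le\frac{\ln K_m}{\eta}+\frac{2^m\eta}{2}
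  \le 2^m\eta_m .
\]
Fewer than $k$ steps pass before $h^{(k)}$ takes part, so adding up the
periods yields
\[
  \sum_{i=1}^n r_i-nL_1^n(h^{(k)})\le k+\sum_{m:\,2^m\le n}2^m\eta_m .
\]
This is $o(n)$, because $\eta_m\to0$ and $\sum_{m:\,2^m\le n}2^m<2n$.
\qed

\noindent
{\bf Proof of Theorem \ref{univ}.}\ \
In view of Theorem~\ref{lower} and Lemma~\ref{weights}, we only have to
find experts whose error rates come arbitrarily close to $L^*$. For
contexts of length $k$, put
\[
  \pi(s,y)=\PROB\{S_0=s,\ Y_0=y\},\qquad
  L^*_{(k)}=\sum_s\min_y\pi(s,y).
\]
Thus $L^*_{(k)}$ is the smallest probability of error with which $Y_0$
can be guessed from $S_0$. The next lemma is the heart of the proof.

\begin{lemma}
\label{pair}
For every $k$,
$\limsup_{n\to\infty}L_1^n(h^{(k)})\le 2L^*_{(k)}-L^*$ almost surely.
\end{lemma}

\proof
Write $h=h^{(k)}$, and call $s$ {\em balanced} if $\pi(s,0)=\pi(s,1)$.
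Let $\bar h$ be the strategy that contradicts $h$ at the times $n>k$
when $S_n$ is balanced, and agrees with $h$ at all other times. We claim
that
\begin{equation}
\label{sum}
  L_1^n(h)+L_1^n(\bar h)\to 2L^*_{(k)}\quad\mbox{almost surely.}
\end{equation}
By Birkhoff's theorem, almost surely $N_n(s,y)/n\to\pi(s,y)$ for all $s$
and $y$. Fix $s$, and count the mistakes of $h$ and $\bar h$ together at
the times $k<i\le n$ with $S_i=s$.
\begin{itemize}
\item
If $s$ is balanced, exactly one of the two is wrong at each such time.
The count is $N_{n+1}(s,0)+N_{n+1}(s,1)$.
\item
If $\pi(s,y)<\pi(s,1-y)$, then $N_i(s,y)<N_i(s,1-y)$ for all large $i$,
so eventually both guess $1-y$. The count is $2N_{n+1}(s,y)+O(1)$.
\end{itemize}
In both cases the count divided by $n$ tends to $2\min_y\pi(s,y)$.
Summing over the finitely many $s$ gives (\ref{sum}).
Theorem~\ref{lower} says that $\liminf_n L_1^n(\bar h)\ge L^*$ almost
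surely, and the lemma follows.
\qed

To finish the proof of the theorem, fix $\epsilon>0$ and let
$A=\{p_0\ge1/2\}$, so that $\PROB\{I_A\ne Y_0\}=L^*$. Since $A$ is
determined by $Y_{-\infty}^{-1}$, there are a $k$ and an event $B$
determined by $Y_{-k}^{-1}$ with $\PROB(A\triangle B)<\epsilon$.
Therefore $L^*_{(k)}\le\PROB\{I_B\ne Y_0\}\le L^*+\epsilon$. By
Theorem~\ref{lower} and the two lemmas, almost surely
\[
  L^*\le\liminf_{n\to\infty}L_1^n(g)\le\limsup_{n\to\infty}L_1^n(g)
  \le 2L^*_{(k)}-L^*\le L^*+2\epsilon .
\]
Now let $\epsilon\to0$ along a sequence.
\qed

\noindent
{\bf Remarks.}
1. The companion $\bar h$ depends on the distribution of the process
through the set of balanced contexts. This set is not random, so
$\bar h$ is a strategy to which Theorem~\ref{lower} applies. It appears
only in the analysis.

\medskip\noindent
2. The bound of Lemma~\ref{pair} can be attained, and in particular it
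cannot be replaced by $L^*_{(k)}$. Repeat the word $1001$ periodically,
with a uniformly random phase. This process is stationary and ergodic,
with $L^*=0$ and $L^*_{(1)}=1/2$. With probability $1/4$ we have
$Y_1^4=1001$, and then the successive bits following either context of
length one are $0,1,0,1,\ldots$. On this event $h^{(1)}$ is wrong at
every time $n\ge2$, so its error rate is $1=2L^*_{(1)}-L^*$.

\medskip\noindent
3. For a Markov process of order at most $k$ we have $L^*_{(k)}=L^*$, so
$h^{(k)}$ alone attains the Bayes error. The finite-sample bound for
Markov processes in \cite[Theorem 4]{GLM99} is a separate result, which
we do not revisit.

\section{Prediction with side information}

The same argument proves the extension of Theorem~\ref{univ} given in
\cite{GLM99}. Let $\{(X_n,Y_n)\}_{-\infty}^{\infty}$ be stationary and
ergodic, with $X_n\in\mathbb{R}^d$ and $Y_n\in\{0,1\}$, and allow the
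guess at time $n$ to depend on $X_1^n$ as well. The benchmark becomes
\[
  R^*=\EXP\min(p_0,1-p_0),\qquad\mbox{where now}\quad
  p_i=\PROB\{Y_i=1\mid Y_{-\infty}^{i-1},X_{-\infty}^{i}\}.
\]
Take finite Borel partitions ${\cal P}_1,{\cal P}_2,\ldots$ of
$\mathbb{R}^d$ such that
\begin{itemize}
\item[(a)] ${\cal P}_{\ell+1}$ refines ${\cal P}_{\ell}$ for each $\ell$;
\item[(b)] for each ball centered at the origin, the largest diameter of
a cell of ${\cal P}_{\ell}$ meeting the ball tends to zero as
$\ell\to\infty$.
\end{itemize}
Let $G_\ell(x)$ be the cell of ${\cal P}_\ell$ containing $x$. The
expert $h^{(k,\ell)}$ is the majority rule (\ref{majority}) for the
context
\[
  S_n^{(k,\ell)}=\bigl(Y_{n-k}^{n-1},G_\ell(X_{n-k}),\ldots,G_\ell(X_n)\bigr).
\]
(This is the rule described in words in \cite[Section 4]{GLM99}. In the
displayed formula of the arXiv version the inequality is reversed by a
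misprint.) In period $m$, the strategy $g$ combines the $K_m=4^{m+1}$
experts with $k,\ell\le2^{m+1}$ as in (\ref{vote}), again with
$\eta_m=\sqrt{8\cdot2^{-m}\ln K_m}$.

\begin{theorem}[Gy\"orfi, Lugosi, and Morvai {\cite[Theorem 6]{GLM99}}]
Under {\rm(a)} and {\rm(b)}, the fraction of wrong guesses of $g$ tends
to $R^*$ almost surely, for every stationary and ergodic process
$\{(X_n,Y_n)\}$.
\end{theorem}

\proof
Adding $X_{-\infty}^i$ to the generators of $\F_i$ in the proof of
Theorem~\ref{lower} gives the lower bound $R^*$ for every strategy. The
proof of Lemma~\ref{weights} applies because still $\eta_m\to0$, and
fewer than $\max(k,\ell)$ steps pass before $h^{(k,\ell)}$ takes part.
Besides the lower bound, the proof of Lemma~\ref{pair} used only that
$S_n$ has finitely many values, that it is known to the predictor for
$n>k$, and that $\{(S_n,Y_n)\}$ is stationary and ergodic. Hence, for
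every $k$, almost surely
\[
  R^*\le\liminf_{n\to\infty}L_1^n(g)\le\limsup_{n\to\infty}L_1^n(g)
  \le 2R^*_{(k)}-R^*,
\]
where $R^*_{(k)}$ is the smallest probability of error with which $Y_0$
can be guessed from $S_0^{(k,k)}$.

By (a), the $\sigma$-algebras $\sigma(S_0^{(k,k)})$ increase with $k$,
so their union is an algebra. It generates
$\sigma(Y_{-\infty}^{-1},X_{-\infty}^0)$. Indeed, if we mark one point
in every cell, then by (b) the marked point of $G_\ell(X_{-j})$
converges to $X_{-j}$ as $\ell\to\infty$, for each $j\ge0$.
Approximating the event $\{p_0\ge1/2\}$ from this algebra, as in
Section~\ref{main}, we obtain $\inf_k R^*_{(k)}\le R^*$.
\qed

\section{Appendix}

Two textbook facts were quoted above.

\medskip\noindent
{\sc Birkhoff's ergodic theorem} \cite{Bir31}. If
$Z=\{Z_n\}_{-\infty}^{\infty}$ is stationary and ergodic, $T$ is the
shift, and $f$ is bounded and measurable, then
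$\frac1n\sum_{i=1}^n f(T^iZ)\to\EXP f(Z)$ almost surely.

\medskip\noindent
{\sc Approximation of events} \cite[\S13, Theorem D]{Hal50}. If
${\cal A}$ is an algebra of events, $A\in\sigma({\cal A})$, and
$\epsilon>0$, then $\PROB(A\triangle B)<\epsilon$ for some
$B\in{\cal A}$.

\medskip
We also used the following case of Rajchman's strong law for
uncorrelated variables. The proof is the classical one; see Chung
\cite[Section 5.1]{Chu74}.

\begin{lemma}
\label{slln}
Let $\F_1\subset\F_2\subset\cdots$ be $\sigma$-algebras, and let
$A_i\in\F_{i+1}$ for each $i$. Then
\[
  \frac1n\sum_{i=1}^n\bigl(I_{A_i}-\PROB\{A_i\mid\F_i\}\bigr)\to0
  \quad\mbox{almost surely.}
\]
\end{lemma}

\proof
Let $V_i$ be the $i$-th summand and $D_n=V_1+\cdots+V_n$. We have
$|V_i|\le1$, and conditioning on $\F_j$ shows that $\EXP V_iV_j=0$ for
$i<j$. So $\EXP D_n^2\le n$, and
$\EXP\sum_j(D_{j^2}/j^2)^2\le\sum_j j^{-2}<\infty$. Hence
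$D_{j^2}/j^2\to0$ almost surely. Finally, $|D_n-D_{j^2}|\le2j$ whenever
$j^2\le n<(j+1)^2$.
\qed

\end{document}
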